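\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\title{The number of periodic points of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function and let $n\geq 2$. Baker asked whether the counting function of the fixed points of the iterate $f^n$ always has the same order of magnitude as the characteristic of~$f^n$. We show that it does not, and we find the rate of growth at which the answer changes. If $\log\log M(r,f)=o((\log r)^2)$, then the quotient of the two functions has upper limit~$1$. If $(\log r)^2$ may be exceeded by a factor tending to infinity, however slowly, then the quotient can tend to~$0$. The positive result is derived from a theorem about composite functions. Its proof uses Wiman-Valiron discs of critical size, obtained from the convexity of the maximum modulus.
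\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function with iterates $f^n$. The {\em periodic points of period}~$n$ are the fixed points of~$f^n$. We use the notation of Nevanlinna theory~\cite{Hay64}, and for a transcendental entire function $F$ we put
\[
\delta(F)=1-\limsup_{r\to\infty}\frac{N\left(r,1/(F-z)\right)}{T(r,F)}.
\]
Thus $0\leq\delta(F)\leq 1$, and $\delta(F)$ measures a shortage of fixed points.

The function $z+e^z$ has no fixed points at all, but Rosenbloom~\cite{Ros48} proved that $f^n$ has infinitely many if $n\geq 2$. After work of Baker~\cite{Bak60}, Bergweiler~\cite{Ber91} showed that infinitely many of them have minimal period~$n$. He also proved~\cite{Ber90a} the conjecture of Gross that a composition $f\circ g$ of two transcendental entire functions has infinitely many fixed points.

Baker asked for a quantitative version of Rosenbloom's theorem: for $n\geq 2$, are $N(r,1/(f^n-z))$ and $T(r,f^n)$ always of the same order of magnitude? See~\cite[Section~3]{Ber93}. The corresponding conjecture for composite functions, associated with C.-C.~Yang, says that $\delta(f\circ g)<1$. Partial results are due to Baker~\cite{Bak59}, Bergweiler~\cite{Ber90b}, Bergweiler and Yang~\cite{BY}, Langley~\cite{Lan} and Zheng and Yang~\cite{ZY}. The results known to us either restrict the growth, typically to finite order, or give a lower bound smaller than the characteristic.

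We show that Baker's question has a negative answer, so that the conjecture for composite functions is false as well.

\begin{thm}\label{counter}
Let $n\geq 2$ and let $\chi(r)\to\infty$ as $r\to\infty$. Then there is a transcendental entire function $f$ such that
$\log\log M(r,f)\leq \chi(r)(\log r)^2$ for large $r$ and
\[
N\left(r,\frac{1}{f^n-z}\right)=o\left(T(r,f^n)\right)\quad\text{as } r\to\infty .
\]
\end{thm}

The function $(\log r)^2$ marks the true threshold. Put
\[
\sigma(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{(\log r)^2}.
\]

\begin{thm}\label{positive}
There is an absolute constant $C$ such that
$\delta(f^n)\leq C\sqrt{\sigma(f)}$
for every transcendental entire function $f$ and every $n\geq 2$.
\end{thm}

In particular, $\delta(f^n)=0$ if $\sigma(f)=0$. This covers all functions of finite order and many of infinite order, and no regularity of growth is required. Apart from the value of~$C$, the estimate is best possible.

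\begin{thm}\label{sharp}
There is an absolute constant $c>0$ with the following property. For $n\geq 2$ and $0<\sigma<\infty$ there is an entire function $f$ with $\sigma(f)=\sigma$ and $\delta(f^n)\geq c\min\{1,\sqrt{\sigma}\}$.
\end{thm}

Our starting point is the approach to Wiman-Valiron theory of Bergweiler, Rippon and Stallard~\cite{BRS}; see~\cite{Hay74,Mac38} for the classical theory. Using the convexity of $\log M(r,g)$ in $\log r$ instead of the power series, they show that near a point of maximum modulus a function $g$ behaves like a monomial of degree $a=d\log M(r,g)/d\log r$, in a disc of radius $r/a^\tau$ with $\tau>\frac12$. We run their argument at the critical size $r\sqrt{y}/a$, where $y=\log M(r,g)$. It shows that the image of the circle $|z|=r$ makes about $K$ turns around the origin within logarithmic distance $K^2/y$ of the circle $|w|=e^y$. Since $\log T(e^y,f)$ grows at most like $\sigma(f) y^2$, about $1/\sqrt{\sigma(f)}$ of these turns make comparable contributions to $T(r,f\circ g)$. On the other hand, fixed points of $f\circ g$ can only be missing where $f$ is close to a branch of~$g^{-1}$, and $f$ is close to only one branch at a time. So at most one turn is lost. In our examples one turn is indeed lost.

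Section~\ref{composite} contains the result on composite functions and the tools needed for it, whose proofs are postponed to Sections~\ref{growth}--\ref{proofcount}. Theorem~\ref{positive} is deduced in Section~\ref{iteration}. The examples for Theorems~\ref{counter} and~\ref{sharp} are constructed in Section~\ref{examples}, which does not depend on the other sections.

Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line. The word ``large'' and the symbols $O$ and $o$ may depend on the functions considered. We write $D(z,\rho)$ for the open disc with centre $z$ and radius~$\rho$, and $dA$ for area measure.

\section{Fixed points of composite functions}\label{composite}
In the following theorem $\overline N$ counts each fixed point once.

\begin{thm}\label{comp}
Let $f$ and $g$ be transcendental entire functions and put $F=f\circ g$. Suppose that one of the following conditions holds:
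\begin{itemize}
\item[(a)] $\log T(r,f)/\log\log r\to\infty$ as $r\to\infty$;
\item[(b)] for each $A\geq 1$ there are arbitrarily large $r$ with
$\log M(r,F)>\left(\log M(r^A,g)\right)^A$.
\end{itemize}
Then
\[
\limsup_{r\to\infty}\frac{\overline N\left(r,1/(F-z)\right)}{T(r,F)}\geq 1-C\sqrt{\sigma(f)}.
\]
\end{thm}

In case (a) there is no condition on~$g$. There is nothing to prove unless $\sigma(f)<1/256$, and we assume this here and in Sections~\ref{growth}--\ref{proofcount}.

The function $B(x)=\log M(e^x,g)$ is increasing and convex. We denote its right derivative by~$B'$. As $g$ is transcendental, $B(x)/x$ and $B'(x)$ tend to~$\infty$, and $xB'(x)\geq B(x)$ for large~$x$. With a radius $r$ we always associate the numbers
\[
x=\log r,\qquad y=B(x),\qquad a=B'(x).
\]
The function $V=\frac12\log(1+|f|^2+|f'|^2)$ is nonnegative and subharmonic. We put
\[
\Phi(t)=\frac{1}{2\pi}\int_0^{2\pi}V(e^{t+i\theta})\,d\theta,
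\qquad
T^*(r)=\frac{1}{2\pi}\int_0^{2\pi}V(g(re^{i\theta}))\,d\theta .
\]
Both functions are increasing, $\Phi(t)\geq T(e^t,f)$ and $T^*(r)\geq T(r,F)$. In particular $\Phi(t)/t\to\infty$. By Cauchy's estimate, $\log\Phi(t)\leq(\sigma(f)+o(1))t^2$.

\begin{defin}
Let $256\,\sigma(f)<\eps\leq 1$. The radius $r$ is called {\em $\eps$-regular} if
\begin{align}
xa&\leq 256\,y^{5/4},\label{R1}\\
\left|\log\frac{B'(s)}{a}\right|&\leq 200\,\frac{|B(s)-y|}{y}
&&\text{whenever } y/4\leq B(s)\leq 2y,\label{R2}\\
\left|\log\frac{\Phi(t)}{\Phi(y)}\right|&\leq \eps y|t-y|
&&\text{whenever } y/4\leq t\leq 2y.\label{R3}
\end{align}
\end{defin}

\begin{la}\label{regular}
Let $256\,\sigma(f)<\eps\leq 1$. For every large $x_0$ there is an $\eps$-regular radius with
$4B(x_0)\leq y\leq 8B(e^{30}x_0)$.
\end{la}

The first of our two main tools is the estimate of Wiman-Valiron type.

\begin{thm}\label{wv}
Let $r$ be large and $\eps$-regular, and let $K$ be an integer with $1\leq K\leq c\min\{a,\sqrt y\}$. Then
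\[
T^*(r)\geq \frac{K}{6a}\,\Phi\left(y-\frac{CK^2}{y}\right).
\]
\end{thm}

The second one says that essentially only the term corresponding to $K=1$ can be lost when fixed points are counted.

\begin{thm}\label{count}
There is an absolute constant $A_0$ such that if $r$ is large and $\eps$-regular and $\Phi(y)\geq y^{A_0}$, then
\[
\overline N\left(r,\frac{1}{F-z}\right)\geq T^*(r)-C\,\frac{\Phi(y)}{a}-C\,\frac{x}{y}\,\Phi\left(\frac y2\right).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{comp}]
Fix $\eps$ with $256\,\sigma(f)<\eps\leq1$. There are arbitrarily large $\eps$-regular radii with $\Phi(y)\geq y^{A_0}$. In case (a) this is clear from Lemma~\ref{regular}. In case (b) we take $A>\max\{A_0,e^{30}\}$ and a large radius $r_0=e^{x_0}$ as in~(b). The radius given by Lemma~\ref{regular} then satisfies
\[
\Phi(y)\geq T(2M(r_0,g),f)\geq\tfrac13\log M(r_0,F)\geq \tfrac13 B(Ax_0)^A\geq\tfrac13(y/8)^A\geq y^{A_0}.
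\]

Let $r\to\infty$ through such radii. Theorem~\ref{wv} with $K=\lfloor\eps^{-1/2}\rfloor$ and~\eqref{R3} give
$\Phi(y)/a\leq C\sqrt\eps\, T^*(r)$.
Theorem~\ref{wv} with the largest admissible $K$ and~\eqref{R1} give
\[
\frac xy\,\Phi\left(\frac y2\right)\leq C\max\left\{\frac xy,\frac{xa}{y^{3/2}}\right\}T^*(r)=o(T^*(r)).
\]
Hence $\overline N(r,1/(F-z))\geq(1-C\sqrt\eps-o(1))T^*(r)$ by Theorem~\ref{count}. Since $T^*(r)\geq T(r,F)$, the result follows on letting $\eps\to256\,\sigma(f)$.
\end{proof}

\section{Iterates}\label{iteration}
\begin{proof}[Proof of Theorem~\ref{positive}]
Put $g=f^{n-1}$. By Theorem~\ref{comp} we may assume that condition (b) fails. With $B_k(x)=\log M(e^x,f^k)$ this means that, for some $A\geq1$,
\begin{equation}\label{slow}
B_n(x)\leq B_{n-1}(Ax)^A\quad\text{for all large } x.
\end{equation}
We show that $f^n$ then has order zero.

P\'olya~\cite{Pol} proved that $M(r,u\circ v)\geq M(cM(r/2,v),u)$ for nonconstant entire functions $u,v$ and large~$r$. Hence, for large~$x$,
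\[
B_{j+k}(x)\leq B_j(B_k(x))\leq B_{j+k}(2x).
\]
Also $AB_k(x)\leq B_k(Ax)$, as $B_k(x)/x$ is eventually increasing. So~\eqref{slow} gives
\[
B_{n+k}(x)\leq B_n(B_k(x))\leq B_{n-1}(B_k(Ax))^A\leq B_{n+k-1}(2Ax)^A
\]
for $k\geq 1$. We apply this with $k=n,n-1,\dots,1$ and then use~\eqref{slow} once more. For some constant $A'$ and all large $x$ we find that
\[
B_n(B_n(x))\leq B_{2n}(2x)\leq B_{n-1}(A'x)^{A'}\leq B_{n-1}(B_1(x/2))^{A'}\leq B_n(x)^{A'}.
\]
Thus $B_n(t)\leq t^{A'}$ for all large~$t$, and $f^n-z$ has order zero. By Wiman's theorem~\cite[Chapter~6]{Hay89}, a nonconstant entire function of order less than $\frac12$ has unbounded minimum modulus. So $m(r,1/(f^n-z))=0$ for arbitrarily large~$r$, and $\delta(f^n)=0$.
\end{proof}

\section{Examples}\label{examples}
Fix $n\geq2$. We construct $f$ so that it differs from a branch of the inverse of $f^{n-1}$ by a function which is essentially of the form~$e^H$.

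Let $\psi:[0,\infty)\to(0,\infty)$ be continuously differentiable with $0\leq t\psi'(t)\leq 1$. Define $t_k$ by $t_k\psi(t_k)=2k$ and put
\[
H(w)=\prod_{k=1}^\infty\left(1+we^{-t_k}\right)^2,
\qquad h(\tau)=\log H(e^\tau)\quad\text{for } |\im\tau|<\pi .
\]
The differences $t_{k+1}-t_k$ are bounded, $\psi(t)=O(\log t)$, and for $t\geq 1$ the interval $[t,t+1]$ contains at most $C(1+\psi(t))$ of the~$t_k$. So $H$ is entire. It has positive Taylor coefficients and is nonnegative on the whole real axis. Termwise differentiation shows that, as $t\to\infty$,
\begin{equation}\label{hder}
h'(t)\sim t\psi(t),\qquad |h''(t+i\theta)|\leq C(1+\psi(t))\quad\text{for } |\theta|\leq 2 .
\end{equation}
For real $t$ and $|\theta|\leq\frac12$ we have $|\im h(t+i\theta)|\leq h'(t)\tan|\theta|$. Hence $\re H(e^\tau)>0$ in
\[
\Omega=\left\{t+i\theta: t>\tfrac12,\ |\theta|<\frac{1}{2+2h'(t)}\right\}.
\]
We also use the half-strip $\Sigma=\{\tau:\re\tau>1,\ |\im\tau|<4\}$.

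\begin{la}\label{construction}
There are a positive integer $q$, an entire function $f$ and a holomorphic function $L$ in $\Omega$ with the following properties.
\begin{itemize}
\item[(a)] In $\Omega$ we have $f(e^\tau)=e^{L(\tau)}$ and $L(\tau)=e^{h(\tau)}+q\tau+O(1)$.
\item[(b)] $L$ is real and increasing on $[1,\infty)$, and its inverse extends to a holomorphic map $L^{-1}:\Sigma\to\Sigma$.
\item[(c)] $\log^+|f(w)|\leq(\re H(w))^++|w|+O(1)$ for $w\in\C$.
\item[(d)] If $p(w)=\exp L^{-(n-1)}(\log w)$, then
$\log|f(w)-p(w)|\leq\re H(w)+|w|$
for large $w$ with $|\arg w|\leq2$.
\end{itemize}
\end{la}

\begin{proof}
Let $\mathcal K$ be the set of holomorphic functions $\varphi$ in $\Sigma$ which are real on the real axis and satisfy $|\varphi(\tau)|\leq 2|e^\tau|$. It is convex, and compact with respect to locally uniform convergence. In this proof $o(1)$ refers to $q\to\infty$ and is uniform in $\varphi\in\mathcal K$.

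Let $S=\{w:|w|>4,\ |\arg w|<\pi\}$ and let $\Gamma$ be the positively oriented boundary of~$S$, with both sides of the slit included. For $\varphi\in\mathcal K$ put
\[
p(w)=\varphi(\log w),\qquad E(w)=\left(\frac w3\right)^q e^{H(w)},\qquad
s(w)=-\frac{1}{2\pi i}\int_\Gamma\frac{p(\zeta)}{E(\zeta)}\,\frac{d\zeta}{\zeta-w}.
\]
Since $H\geq0$ on the slit, $\int_\Gamma|p/E|\,|d\zeta|=o(1)$. Thus $|s(w)|\leq o(1)/\dist(w,\Gamma)$. By the jump relation for Cauchy integrals, the function
\begin{equation}\label{deff}
f=\begin{cases}E\,(1+s)+p&\text{in } S,\\ E\,(1+s)&\text{in } D(0,4)\end{cases}
\end{equation}
extends to an entire function. It is real on the real axis, and by Cauchy's theorem it does not change if the radius $4$ is replaced by~$5$. Using whichever of these radii is further from $|e^\tau|$, and recalling that $\re H(e^\tau)>0$ in~$\Omega$, we obtain $f(e^\tau)=(1+o(1))E(e^\tau)$ uniformly in~$\Omega$. So (a) holds with
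\[
L=L_0+o(1),\qquad L_0(\tau)=q(\tau-\log3)+e^{h(\tau)}.
\]

For $t\geq1$ let $\rho(t)=1/L_0'(t)=1/(q+h'(t)e^{h(t)})$. Uniformly in $t$ we have
\[
(1+h'(t))^2e^{h(t)}\rho(t)^2=o(1).
\]
It follows that $D(t,20\rho(t))\subset\Omega$ and that $L_0'=(1+o(1))L_0'(t)$ in this disc. By Cauchy's estimate, $|\rho(t)L'-1|\leq\frac1{10}$ in $D(t,10\rho(t))$ if $q$ is large. So $L$ is univalent in the latter disc, and the image contains $D(L(t),9)$. As $L(1)<0$ for large~$q$, the inverse of $L|_{[1,\infty)}$ extends to a neighbourhood of $\overline\Sigma$, with $|(L^{-1})'|\leq2/q$. Moreover, $L^{-1}(1)=\log3+o(1)$. We fix $q$ so large that all this holds and that, consequently,
\[
L^{-1}(\Sigma)\subset\Sigma\qquad\text{and}\qquad \re L^{-1}(\tau)\leq\max\{\log4,\re\tau\}\quad\text{for }\tau\in\Sigma .
\]
This gives (b), and it shows that $\varphi\mapsto\exp L^{-(n-1)}$ maps $\mathcal K$ into itself. This map is continuous, since $f$ depends continuously on $\varphi$ by dominated convergence. By the Schauder-Tychonoff theorem it has a fixed point. For this choice of~$\varphi$, property (d) follows from~\eqref{deff}.

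Finally,~\eqref{deff} gives
\[
\log^+|f(w)|\leq(\re H(w))^++O(\log|w|)+\log^+\frac{1}{\dist(w,\Gamma)}
\]
for large~$w$. We average this over the disc of radius $1/M(|w|+1,H')$ about~$w$, in which $H$ differs from $H(w)$ by at most~$1$. Since $\log^+|f|$ is subharmonic and $H'$ has order zero, (c) follows.
\end{proof}

From now on $q$ and $f$ are fixed.

\begin{la}\label{shape}
Let $k\geq 1$, $G=L^k$, $y=G(x)$ and $a=G'(x)$. For large $x$ we have $a\leq y^2$, the function $G$ is holomorphic in $D(x,2/a)$, and
\begin{align}
G''(\tau)&\sim a^2/y&&\text{for }\tau\in D(x,2/a),\label{second}\\
\log\left|f^k(e^{x+i\theta})\right|&\leq y-\tfrac14\min\left\{a^2\theta^2/y,\,1\right\}&&\text{for }|\theta|\leq\pi.\label{drop}
\end{align}
In particular, $\log M(e^x,f^k)=y$.
\end{la}

\begin{proof}
Let $k=1$. By Lemma~\ref{construction}(a),~\eqref{hder} and Cauchy's estimate, $y\sim e^{h(x)}$ and $a\sim h'(x)y$, and~\eqref{second} holds even in $D(x,y^{2/3}/a)$. This gives~\eqref{drop} for $|\theta|<y^{2/3}/a$, with $\frac13$ in place of~$\frac14$.

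For the other values of $\theta$ we have $\re H(e^{x+i\theta})\leq(1-cy^{-2/3})e^{h(x)}$. If $|\theta|\leq1/h'(x)$, this is because $|H(e^{x+i\theta})|\leq e^{h(x)}$ and $\im h(x+i\theta)\sim h'(x)\theta$. If $|\theta|>1/h'(x)$, consider the factor of $H$ for which $t_j$ is nearest to~$x$. It shows that $|H(e^{x+i\theta})|\leq(1-c_H\theta^2)e^{h(x)}$, with $c_H>0$ depending only on~$H$, and this suffices since $h'(x)=y^{o(1)}$. As $e^x=y^{o(1)}$ as well, Lemma~\ref{construction}(c) yields $\log|f(e^{x+i\theta})|\leq y-1$ for these~$\theta$. So for $k=1$ the lemma holds with the constant~$\frac13$.

Now suppose that the lemma holds for $G_0=L^{k-1}$, with corresponding numbers $y_0$ and~$a_0$. Then $y=L(y_0)$ and $a=L'(y_0)a_0\leq y^2$. In the formula
\[
G''=(L''\circ G_0)\,(G_0')^2+(L'\circ G_0)\,G_0''
\]
the first term is asymptotic to $a^2/y$ in $D(x,2/a)$, and the second one is $o(a^2/y)$. This proves~\eqref{second}.

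Put $w=f^{k-1}(e^{x+i\theta})$, so that $\log|w|\leq y_0$. If $\log|w|\leq y_0-1/L'(y_0)$, then $\log|f(w)|\leq y-1+o(1)$. Otherwise $|\theta|<1/a_0$, by~\eqref{drop} for $G_0$ and because $L'(y_0)>4y_0$. In this case $\arg w\sim a_0\theta$, $L(\log|w|)\sim y$ and $L'(\log|w|)\sim L'(y_0)$. So~\eqref{drop} follows from the case $k=1$, applied at the point~$w$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{counter} and~\ref{sharp}]
Put $g=f^{n-1}$, $Z(z)=f^n(z)-z$ and $z=re^{i\theta}$, where $r=e^x$ is large. We use Lemma~\ref{shape} with $k=n-1$ and write $\psi$ for $\psi(y)$. For $|\theta|\leq1/a$ we have
\begin{equation}\label{Gexp}
|G(x+i\theta)-y-ia\theta|\leq a^2\theta^2/y
\end{equation}
by~\eqref{second}. Hence $|\arg g(z)|\leq2$, and $p(g(z))=z$ by analytic continuation from the real axis. Lemma~\ref{construction}(d) gives
\begin{equation}\label{onarc}
\log|Z(z)|\leq\re H(g(z))+e^y\quad\text{for }|\theta|\leq1/a .
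\end{equation}
For all $\theta$, Lemma~\ref{construction}(c) gives
\[
\log|Z(z)|\leq\re H(g(z))+H(|g(z)|)+O(e^y).
\]
The mean value of the harmonic function $\re (H\circ g)$ does not depend on~$r$. So Jensen's formula shows that
\[
N(r,1/Z)\leq\int_{1/a\leq|\theta|\leq\pi}H(|g(z)|)\,d\theta+O(e^y).
\]
By~\eqref{hder} we have $h(y-d)\leq h(y)-\frac45y\psi d$ for $0\leq d\leq\frac14$. Together with~\eqref{drop} this leads to
\begin{equation}\label{Nupper}
N(r,1/Z)\leq Ce^{h(y)}\left(\frac{e^{-\psi/5}}{a\sqrt\psi}+e^{-y\psi/5}\right)+O(e^y).
\end{equation}

Next let $|\theta|\leq\theta_0=1/(a\sqrt{1+\psi})$ and write $H(g(z))=e^{\kappa(\theta)}$ with $\kappa(\theta)=h(G(x+i\theta))$. By~\eqref{hder},~\eqref{second} and~\eqref{Gexp},
\[
\re\kappa(\theta)\geq h(y)-C\qquad\text{and}\qquad\kappa'(\theta)\sim ia h'(y).
\]
Since $ah'(y)\theta_0\to\infty$, we have $\cos\im\kappa(\theta)\leq-\frac12$ on at least a quarter of the interval $[-\theta_0,\theta_0]$. As $h(y)/y\to\infty$, it follows from~\eqref{onarc} that
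\[
m(r,1/Z)\geq\frac{c\,e^{h(y)}}{a\sqrt{1+\psi}} .
\]
Comparing this with~\eqref{Nupper} and using $a\leq y^2$, we obtain
\begin{equation}\label{ratio}
\frac{N(r,1/Z)}{m(r,1/Z)}\leq C\sqrt{1+\frac1\psi}\;e^{-\psi/5}+o(1).
\end{equation}

Now $T(r,f^n)\sim m(r,1/Z)+N(r,1/Z)$ and $\log\log M(r,f)\sim h(\log r)$. If $\psi\equiv2\sigma$, then $h(t)\sim\sigma t^2$, and~\eqref{ratio} proves Theorem~\ref{sharp}. For Theorem~\ref{counter} we choose $\psi$ such that $\psi(t)\to\infty$ and $\psi(t)\leq\chi(e^t)$ for large~$t$. Then $h(t)\leq(\frac12+o(1))t^2\chi(e^t)$, and the right side of~\eqref{ratio} tends to~$0$.
\end{proof}

\section{A growth lemma for real functions}\label{growth}
\begin{proof}[Proof of Lemma~\ref{regular}]
Let $X$ be the inverse function of $B$ and put $\alpha(t)=X(t)B'(X(t))$. For large $t$ the function $\alpha$ is increasing, $\alpha(t)\geq t$, and $(\log X)'=1/\alpha$ almost everywhere. We first find $Y$ with $B(x_0)\leq Y\leq B(e^{30}x_0)$ and
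\begin{equation}\label{goodY}
\alpha(16Y)\leq256\,\alpha(Y),\qquad\alpha(Y)\leq Y^{5/4}.
\end{equation}
Put $Y_j=16^jB(x_0)$ and $b_j=Y_j/\alpha(Y_j)\leq1$. Then
$\log (X(Y_{j+1})/X(Y_j))\leq15b_j$.
If~\eqref{goodY} fails for $Y_j$, then
\[
b_{j+1}\leq \tfrac1{16}b_j+16Y_j^{-1/4}.
\]
So if it fails for $Y_0,\dots,Y_{J-1}$ and $x_0$ is large, then $b_0+\dots+b_J\leq2$ and hence $X(Y_J)\leq e^{30}x_0$. Since $X(Y_j)\to\infty$, some $Y_j$ satisfies~\eqref{goodY}, and we let $Y$ be the first one.

We now use the Hardy-Littlewood maximal inequality in the following form. Let $u$ be increasing on an interval, with total increase at most~$v$, and let $\ell>0$. Then the points $y$ for which $|u(t)-u(y)|>\ell|t-y|$ for some $t$ form a set of measure at most $4v/\ell$.

We apply this on $[Y,16Y]$, with $\ell=4v/Y$, to two functions. The first is $\log B'(X(t))$, with $v=\log256$. The second is $\log\Phi(t)$, for which we can take $v=\eps Y^2$ because $\eps>256\,\sigma(f)$. Each exceptional set has measure at most~$Y$, so there is $y\in[4Y,8Y]$ outside both. This $y$ satisfies~\eqref{R2} and~\eqref{R3}, and~\eqref{R1} follows from~\eqref{goodY}.
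\end{proof}

\section{Proof of Theorem~\ref{wv}}\label{proofwv}
We begin as in the proof of~\cite[Theorem~2.2]{BRS}. By~\eqref{R2},
\[
B(x+t)\leq y+at+Ca^2t^2/y\quad\text{for }|t|\leq\sqrt y/a .
\]
Choose $z_r$ with $|z_r|=r$ and $|g(z_r)|=e^y$, and put
\[
\gamma(\xi)=\frac{g(z_re^{\xi/a})}{g(z_r)}\,e^{-\xi}.
\]
Then $\gamma(0)=1$ and $\log|\gamma(\xi)|\leq C|\xi|^2/y$ for $|\xi|\leq\sqrt y$. The Borel-Carath\'eodory inequality, applied to $\gamma-1$ in the disc of radius $2|\xi|$, gives $|\gamma(\xi)-1|\leq C|\xi|^2/y$ for $|\xi|\leq\frac12\sqrt y$. Hence, for $|\xi|\leq c\sqrt y$,
\[
g(z_re^{\xi/a})=g(z_r)e^{G(\xi)},\qquad|G(\xi)-\xi|\leq C|\xi|^2/y,\qquad|G'(\xi)|\leq2 .
\]

Let $d=CK^2/y$, with $C$ such that $|G(\xi)-\xi|<d$ for $|\xi|\leq20K$. If the constant $c$ in the theorem is small enough, this is possible with $d\leq1$, and $2\pi K+1\leq\pi a$. Consider the rectangles
\begin{align*}
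R&=\{\xi:-3d\leq\re\xi\leq0,\ |\im\xi|\leq2\pi K+1\},\\
R'&=\{\xi:-2d\leq\re\xi\leq-d,\ |\im\xi|\leq2\pi K\}.
\end{align*}
By Rouch\'e's theorem, $G(R)\supset R'$. Since $V\geq0$ and since $T^*$ and $\Phi$ are increasing,
\begin{align*}
6\pi da\,T^*(r)&\geq\int_RV\left(g(z_re^{\xi/a})\right)dA(\xi)\\
&\geq\frac14\int_{R'}V\left(g(z_r)e^{\xi}\right)dA(\xi)\geq\pi dK\,\Phi(y-2d).
\end{align*}
This proves Theorem~\ref{wv}.

\section{Proof of Theorem~\ref{count}}\label{proofcount}
Theorem~\ref{count} may be viewed as a second main theorem for $f$ in which the targets are the branches of~$g^{-1}$. That slowly moving targets can be treated locally like constants is an idea of Yamanoi~\cite{Yam}, who used Ahlfors' theory of covering surfaces. We argue instead by comparing two Riesz measures. We write $\mu_u=\frac1{2\pi}\Delta u$ for the Riesz measure of a subharmonic function~$u$.

In this section $P$ stands for $y^C$, with an absolute constant $C$ which may change from line to line. Put $Z(z)=F(z)-z$ and $\Lambda=y^2\Phi(y)$. Note that $x\leq y$ and $a\leq y^2$. By~\eqref{R1} and~\eqref{R2} we have $B(x+3y^{-3})\leq y+1/y$, and by~\eqref{R3} we have $\Phi(y+2/y)\leq e^2\Phi(y)$. Poisson's inequality for $V$ and Cauchy's estimate now give
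\begin{align}
V(g(z))&\leq\Lambda&&\text{for }|z|\leq r(1+3y^{-3}),\label{Vbound}\\
|g'(z)|&\leq e^{2y}/r&&\text{for }|z|\leq r(1+2y^{-3}).\label{gbound}
\end{align}

We shall use a standard consequence of the Poisson-Jensen formula. Let $\phi\not\equiv0$ be a fixed entire function and suppose that $\log M(r(1+2y^{-3}),\phi)\leq J$, where $J\geq y$. Then $\phi$ has at most $PJ$ zeros $c_j$ with $|c_j|\leq r(1+y^{-3})$, and for $|z|\leq r(1+\frac12y^{-3})$ we have
\begin{equation}\label{PJ}
\left|\log|\phi(z)|-\sum_j\log\frac{|z-c_j|}{r}\right|
+r\left|\frac{\phi'(z)}{\phi(z)}-\sum_j\frac1{z-c_j}\right|\leq PJ .
\end{equation}

\medskip
{\em Step 1. A set on which $g$ is injective.}
Apply~\eqref{PJ} to $\phi=g'$, with $J=2y$. Let $c_1,\dots,c_m$ be the zeros occurring there, so that $m\leq P$. Put $c_0=0$ and
\[
Q(z)=\sum_{j=0}^m\frac1{|z-c_j|^2},\qquad\eta(z)=y^{-k}Q(z)^{-1/2}.
\]
Then $\eta(z)\leq y^{-k}|z|$, $|\nabla\eta|\leq y^{-k}$ and $|\Delta\eta|\leq C/\eta$. By~\eqref{PJ} we have $|g''/g'|\leq P\sqrt Q$. We can therefore fix the absolute constant $k$ such that $|g''/g'|\leq1/(5\eta(z))$ in $D(z,5\eta(z))$ whenever $|z|\leq r$ and $\eta(z)>0$. Then $g'/g'(z)$ has positive real part in this disc, so $g$ is univalent there.

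It follows that $g$ is injective on
\[
X_1=\{z:|z|\leq r,\ |Z(z)|\leq2\eta(z)\}.
\]
Indeed, suppose that $z,z'\in X_1$ and $g(z)=g(z')$. Then $F(z)=F(z')$, so $|z-z'|\leq4\max\{\eta(z),\eta(z')\}$, and hence $z=z'$.

Next put
\[
U=\tfrac12\log\left(|f'|^2+e^{-4y}(1+|f|^2)\right),\qquad\nu=\mu_{U\circ g}.
\]
Then $U$ is smooth and subharmonic, and $V-2y\leq U\leq V$. Let $\eta_0=\exp(-y^l)$ and $X_2=\{z:|z|\leq r,\ \eta(z)\leq2\eta_0\}$. The set $X_2$ is covered by the discs $D(c_j,P\eta_0)$, with $P$ independent of~$l$. By Jensen's formula in $D(c_j,ry^{-3})$ and~\eqref{Vbound}, each of these discs has $\nu$-measure at most $C\Lambda y^{-l}$. We fix the absolute constant $l$ so large that the first of the inequalities
\begin{equation}\label{masses}
\nu(X_2)\leq y^{-11}\Lambda,\qquad\nu\left(\overline{D(0,r)}\right)\leq y^3\Lambda
\end{equation}
holds. The second one also follows from Jensen's formula and~\eqref{Vbound}. On the set $X_0=\{z:|z|\leq r,\ \eta(z)\geq\eta_0\}$ we have, by~\eqref{PJ} and the definition of~$\eta$,
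\begin{equation}\label{X0}
\bigl|\log|g'|\bigr|\leq P,\qquad\int_{X_0}\frac{dA}{\eta^2}\leq P .
\end{equation}

\medskip
{\em Step 2. A lower bound for the number of fixed points.}
Let $W_0(z)=\min\{x,\log^+(r/|z|)\}$. By rounding off its two corners we obtain a smooth radial function $W\geq0$ with
\[
W_0-y^{-13}\leq W\leq W_0,\qquad|\nabla W|\leq\frac1{|z|},\qquad|\Delta W|\leq\frac P{|z|^2},
\]
and with $\Delta W\leq0$ in $D(0,r/2)$. Fix a smooth function $\beta:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[4,\infty)$. Our test function is
\[
\vartheta=W\cdot\beta\left(\frac{|Z|^2}{\eta^2}\right)\cdot\beta\left(\frac{\eta^2}{\eta_0^2}\right).
\]
It is smooth, it is supported in $\{z\in X_0:|Z(z)|\geq\eta(z)\}$, and it agrees with $W$ outside $X_1\cup X_2$.

Consider the subharmonic function
\[
u_1=\tfrac12\log\left(|Z'|^2+|Z|^2/r^2\right),
\]
and let $v=\frac12\log(1+|rZ'/Z|^2)=u_1-\log|Z|+\log r$. At a zero of $Z$ of multiplicity $j$ the measure $\mu_{u_1}$ has an atom of mass $j-1$, and $\vartheta$ vanishes there. Since $\vartheta\leq W$, we obtain
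\[
\overline N(r,1/Z)\geq\sum_{Z(z)=0}W(z)\geq\int\vartheta\,d\mu_{u_1}-\frac1{2\pi}\int v\,\Delta W\,dA,
\]
where the sum is taken without multiplicities. By~\eqref{PJ}, applied to $\phi=Z$ with $J=2\Lambda$, the mean of $|rZ'/Z|$ over $D(0,r)$ is at most~$P\Lambda$. By the concavity of the logarithm, the mean of $v$ is at most $\log(1+P\Lambda)\leq P$. As $v\geq0$ and $\Delta W\leq P/r^2$, we conclude that
\begin{equation}\label{step2}
\overline N(r,1/Z)\geq\int\vartheta\,d\mu_{u_1}-P .
\end{equation}

\medskip
{\em Step 3. Comparison of $\mu_{u_1}$ and $\nu$.}
Put
\[
u_2=\log|g'|+U\circ g=\tfrac12\log\left(|F'|^2+e^{-4y}|g'|^2(1+|F|^2)\right).
\]
Then $\mu_{u_2}=\nu$ on the support of~$\vartheta$. There we also have $|Z|\geq\eta_0$ and~\eqref{X0}, so both $u_1$ and $u_2$ differ from $\frac12\log(1+|F|^2+|F'|^2)$ by at most~$P$. Thus $|u_1-u_2|\leq P$ on the support of~$\vartheta$.

Let $X_3=\{z\in X_0:\eta(z)\leq|Z(z)|\leq2\eta(z)\}$. On $X_3$ the terms $|Z|^2/r^2$ and $e^{-4y}|g'|^2(1+|F|^2)$ are at most~$C$, by~\eqref{gbound}. Since $F'=Z'+1$, we have $|u_1-u_2|\leq C/|Z'|$ at the points of $X_3$ where $|Z'|\geq2$.

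Using $\Delta|Z|^2=4|Z'|^2$ and the bounds for the derivatives of $\eta$ and~$W$, we find that $|\Delta\vartheta|\leq P(1+|Z'|^2)/\eta^2$ on $X_3$, while $|\Delta\vartheta|\leq P/\eta^2$ elsewhere. Hence, by~\eqref{X0} and the Cauchy-Schwarz inequality,
\[
\int|u_1-u_2|\,|\Delta\vartheta|\,dA\leq P+P\int_{X_3}\frac{|Z'|}{\eta^2}\,dA
\leq P+P\left(\int_{X_3}\left|\frac{Z'}{Z}\right|^2dA\right)^{1/2}.
\]
Let $n(t)$ be the mean over $\theta$ of the number of solutions of $Z(z)=te^{i\theta}$ with $|z|\leq r$. By Cartan's identity, $n(t)$ is the Riesz mass of $\log^+(|Z|/t)$ in this disc. So Jensen's formula and~\eqref{Vbound} give $n(t)\leq P\Lambda$ for $t\geq\eta_0$. Therefore
\[
\int_{X_3}\left|\frac{Z'}{Z}\right|^2dA\leq2\pi\int_{\eta_0}^r n(t)\,\frac{dt}{t}\leq P\Lambda,
\]
and we arrive at
\begin{equation}\label{step3}
\left|\int\vartheta\,d\mu_{u_1}-\int\vartheta\,d\nu\right|\leq P\sqrt\Lambda .
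\end{equation}

\medskip
{\em Step 4. Conclusion.}
By Jensen's formula, $\int W_0\,d\nu$ is the difference of the means of $U\circ g$ over the circles of radii $r$ and~$1$. So it is at least $T^*(r)-3y$. Together with~\eqref{masses} this gives
\[
\int\vartheta\,d\nu\geq T^*(r)-3y-2y^{-10}\Lambda-\int_{X_1}W_0\,d\nu .
\]
We choose $A_0$ so large that $\Phi(y)\geq y^{A_0}$ implies $P\sqrt\Lambda\leq\Phi(y)/y^2$ for each of the powers $P$ above. Since $a\leq y^2$, the last inequality,~\eqref{step2} and~\eqref{step3} show that
\begin{equation}\label{almost}
\overline N(r,1/Z)\geq T^*(r)-C\,\frac{\Phi(y)}{a}-\int_{X_1}W_0\,d\nu .
\end{equation}

Let $\Psi(t)$ be the mean of $U$ over the circle of radius~$e^t$. Then $\Psi$ is increasing and convex, $-2y\leq\Psi\leq\Phi$, and $\Psi'(t)=\mu_U(D(0,e^t))$. The measure $\nu$ is the pull-back of $\mu_U$ under~$g$, and $g$ is injective on~$X_1$. Hence
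\[
\int_{X_1}W_0\,d\nu=\int_0^x\nu\left(X_1\cap D(0,e^s)\right)ds\leq\int_0^x\Psi'(B(s))\,ds .
\]
The values of $s$ with $B(s)\leq y/4$ contribute at most
\[
x\,\Psi'(y/4)\leq\frac{4x}{y}\left(\Phi(y/2)+2y\right)\leq C\,\frac xy\,\Phi(y/2).
\]
For the other values we have $B'(s)\geq ca$ by~\eqref{R2}, so they contribute at most
\[
\frac Ca\left(\Psi(y)-\Psi(y/4)\right)\leq C\,\frac{\Phi(y)}{a}.
\]
Inserting these two bounds in~\eqref{almost} completes the proof of Theorem~\ref{count}.

\begin{thebibliography}{99}
\bibitem{Bak59} I. N. Baker, Fixpoints and iterates of entire functions, {\em Math. Z.} 71 (1959), 146--153.
\bibitem{Bak60} I. N. Baker, The existence of fixpoints of entire functions, {\em Math. Z.} 73 (1960), 280--284.
\bibitem{Ber90a} W. Bergweiler, Proof of a conjecture of Gross concerning fix-points, {\em Math. Z.} 204 (1990), 381--390.
\bibitem{Ber90b} W. Bergweiler, On the number of fix-points of iterated entire functions, {\em Arch. Math.} 55 (1990), 558--563.
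\bibitem{Ber91} W. Bergweiler, Periodic points of entire functions: proof of a conjecture of Baker, {\em Complex Variables Theory Appl.} 17 (1991), 57--72.
\bibitem{Ber93} W. Bergweiler, Iteration of meromorphic functions, {\em Bull. Amer. Math. Soc.} 29 (1993), 151--188.
\bibitem{BRS} W. Bergweiler, P. J. Rippon and G. M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, {\em Proc. London Math. Soc.} 97 (2008), 368--400.
\bibitem{BY} W. Bergweiler and C.-C. Yang, On the value distribution of composite meromorphic functions, {\em Bull. London Math. Soc.} 25 (1993), 357--361.
\bibitem{Hay64} W. K. Hayman, {\em Meromorphic Functions}, Clarendon Press, Oxford, 1964.
\bibitem{Hay74} W. K. Hayman, The local growth of power series: a survey of the Wiman-Valiron method, {\em Canad. Math. Bull.} 17 (1974), 317--358.
\bibitem{Hay89} W. K. Hayman, {\em Subharmonic Functions}, Vol.~2, Academic Press, London, 1989.
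\bibitem{Lan} J. K. Langley, On the fixpoints of composite entire functions of finite order, {\em Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994), 995--1001.
\bibitem{Mac38} A. J. Macintyre, Wiman's method and the `flat regions' of integral functions, {\em Quart. J. Math.} 9 (1938), 81--88.
\bibitem{Pol} G. P\'olya, On an integral function of an integral function, {\em J. London Math. Soc.} 1 (1926), 12--15.
\bibitem{Ros48} P. C. Rosenbloom, L'it\'eration des fonctions enti\`eres, {\em C. R. Acad. Sci. Paris} 227 (1948), 382--383.
\bibitem{Yam} K. Yamanoi, The second main theorem for small functions and related problems, {\em Acta Math.} 192 (2004), 225--294.
\bibitem{ZY} J.-H. Zheng and C.-C. Yang, Further results on fixpoints and zeros of entire functions, {\em Trans. Amer. Math. Soc.} 347 (1995), 37--50.
\end{thebibliography}
\end{document}
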